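\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Tight Dimensionality Reduction for\\ Wasserstein Barycenters of Any Support Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wasserstein barycenter summarizes $k$ distributions on $\R^d$ by a single one. Izzo, Silwal and Zhou showed that if the barycenter has at most $n$ atoms, then a random projection to $O(p^4\eps^{-2}\log(n/\eps))$ dimensions preserves the $L_p$ objective of every solution up to a factor $1\pm\eps$. We show that $O(p^2\eps^{-2}(p+\log\min\{n,T\}))$ dimensions suffice, where $T$ bounds the support size of each input distribution. In particular, the dimension is independent of $k$ even when the support of the barycenter is unrestricted. For Gaussian projections we prove a lower bound that matches in every parameter, including $p$ and the failure probability. The case $k=1$ gives the optimal dimension of a Gaussian projection that preserves the cost of every Euclidean clustering. There it removes the $\log(1/\eps)$ term from the bound of Makarychev, Makarychev and Razenshteyn and lowers $p^4$ to $p^3$.
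\end{abstract}

\section{Introduction}

The Wasserstein barycenter is an average of probability distributions that respects the geometry of the space they live in \cite{AC11}. The input consists of distributions $\mu_1,\dots,\mu_k$ on $\R^d$, each with at most $T$ atoms, positive weights $\lambda_1,\dots,\lambda_k$ with sum $1$, and an exponent $p\ge1$. The task is to find a distribution $\nu$ with at most $n$ atoms that minimizes
\begin{equation}\label{eq:obj}
\sum_{i=1}^k\lambda_iW_p(\mu_i,\nu)^p,
\end{equation}
where $W_p$ is the $p$-Wasserstein distance. We allow $n=\infty$, which is the classical, unrestricted problem.

The problem can be solved in polynomial time in fixed dimension for $p=2$ and $n=\infty$ \cite{AB21}, but it is NP-hard in general \cite{AB22}. It is therefore natural to project the input to $m\ll d$ dimensions, solve the problem there, and carry the transport plans back. This is safe for every algorithm if the projection preserves the cost of \emph{every} system of transport plans. The main theorem of Izzo, Silwal and Zhou \cite[Theorem 4.1]{ISZ21} gives this guarantee, with error $1\pm\eps$ and failure probability $\delta$, for
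\begin{equation}\label{eq:old}
m=O\Big(\frac{p^4}{\eps^2}\log\frac{n}{\eps\delta}\Big).
\end{equation}
They also show that Gaussian projections need $m=\Omega(\eps^{-2}\log n)$.

Two questions remain. First, an unrestricted barycenter can have about $kT$ atoms \cite{ABM16}. For such $n$, the bound \eqref{eq:old} is no better than applying the Johnson--Lindenstrauss (JL) lemma \cite{JL84} to all input points. Is a dependence on $k$ then necessary? Second, the upper and lower bounds differ in their dependence on $\eps$ and $p$. This gap is inherited from the bound of Makarychev, Makarychev and Razenshteyn for clustering \cite{MMR19}. We settle both questions.

\subsection{Our Results}

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:lb} simplified]\label{thm:simple}
A JL projection to
\[
m=O\Big(\frac{p^2}{\eps^2}\Big(p+\log\frac{\min\{n,T\}}{\delta}\Big)\Big)
\]
dimensions preserves the cost of all solutions up to a factor $1\pm\eps$, with probability at least $1-\delta$. For Gaussian projections, $\min\{n,T\}\ge2$ and $\eps$ below an absolute constant, this is optimal up to an absolute constant factor.
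\end{theorem}

\textbf{Barycenters of unrestricted support.}
For constant $p$ and $\delta$, a projection to $O(\eps^{-2}\log T)$ dimensions preserves the cost of every multi-marginal coupling of the inputs, however many inputs there are. This is the dimension that the JL lemma gives for optimal transport between just two of them.

\textbf{Optimal dependence on $\eps$ and $p$.}
When $k=1$, the problem is Euclidean clustering with $n$ centers. Theorem \ref{thm:simple} shows that $O(\eps^{-2}\log n)$ dimensions preserve the $n$-means and $n$-median cost of every partition. To our knowledge the best previous bound was $O(\eps^{-2}\log(n/\eps))$ \cite{MMR19}; see \cite{DK26} for a recent account. The theorem also shows that the correct dependence on $p$ is cubic. Table \ref{tab} compares the bounds for the $p$-th root of the cost, where they are easiest to read.

\begin{table}[ht]
\centering
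\begin{tabular}{lll}
\toprule
Reference & Dimension & What is preserved\\
\midrule
\cite{ISZ21} & $O(\eps^{-2}\log(kT))$ & all solutions\\
\cite{MMR19,ISZ21} & $O(\eps^{-2}(\log n+p\log(1/\eps)+p^2))$ & all solutions\\
\cite{CW22} & $O(\eps^{-2}(\log n+p\log(1/\eps)))$ & the optimal value, for $k=1$\\
This paper & $\Theta(\eps^{-2}(\log\min\{n,T\}+p))$ & all solutions\\
\bottomrule
\end{tabular}
\caption{Dimension in which a Gaussian projection preserves $\cost_p^{1/p}$ up to $1\pm\eps$ with constant probability.}
\label{tab}
\end{table}

\subsection{Related Work}

\textbf{Clustering.}
For $n$-means, Cohen et al.\ \cite{CEMMP15} obtained distortion $9+\eps$ in dimension $O(\eps^{-2}\log n)$ by writing each point as an optimal center plus a residual. We use the same decomposition. Distortion $1+\eps$ in logarithmic dimension is due to \cite{MMR19} and, with a weaker bound for $p=2$, to Becchetti et al.\ \cite{BBCGS19}. The proofs in \cite{MMR19,ISZ21} show that few pairwise distances are distorted and then apply a robust Kirszbraun theorem. They need the fraction of distorted pairs to be polynomially small in $\eps$, which is the source of the $\log(1/\eps)$ term. Charikar and Waingarten \cite{CW22} used coresets to improve the dependence on $p$ for the optimal value.

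\textbf{Approximate barycenters.}
The input supports already contain a constant-factor approximate barycenter \cite{Bor22,Lin23}, and we use a form of this fact. For $p=2$, Wang and Xie \cite{WX25} find a $(1+\eps)$-approximate barycenter among $T^{\lceil1/\eps\rceil}$ candidate atoms. Combined with \eqref{eq:old}, this gives dimension $O(\eps^{-3}\log T)$ for the optimal value of the unrestricted problem. That argument does not control solutions with more atoms.

\textbf{Techniques.}
Our probabilistic tool is the matrix deviation inequality \cite{Sch06,LMPV17}, of which we prove a variant. Narayanan and Nelson \cite{NN19} used additive distortion on a convex hull to construct terminal embeddings. One of our reference measures is the distribution familiar from sensitivity sampling \cite{LS10,FL11}. Expressing an optimal center as a reweighted mean goes back to Weiszfeld \cite{Wei37}.

\section{Preliminaries}\label{sec:prelim}

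\textbf{Notation.}
Put $N=\min\{n,T\}$, $\mu=\sum_i\lambda_i\mu_i$ and $X=\supp\mu$. The Euclidean norm is $\|\cdot\|$. For a distribution $\rho$ on $X$ and a scalar or vector function $f$, let $\|f\|_{p,\rho}=(\int\|f\|^p\,d\rho)^{1/p}$. The exponent conjugate to $p$ is $p'$, and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The Gaussian width of $V\subset\R^d$ is $\omega(V)=\E\sup_{v\in V}\langle g,v\rangle$, where $g$ is a standard Gaussian vector. The gauge of a symmetric compact convex set $U$ is $\|v\|_U=\inf\{t>0:v\in tU\}\in[0,\infty]$.

\textbf{Solutions and their cost.}
A solution records how mass is sent to the atoms of the barycenter, but not where these atoms are. It therefore makes sense both before and after a projection.

\begin{definition}\label{def:sol}
A \emph{solution} $S$ consists of finitely many, and at most $n$, masses $b_j>0$, together with distributions $\rho_{ij}$ such that $\sum_jb_j\rho_{ij}=\mu_i$ for every $i$. Its \emph{clusters} are the distributions $\rho_j=\sum_i\lambda_i\rho_{ij}$. For a linear map $A$ on $\R^d$, define
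\[
\rad_A(\rho)=\min_c\|Ax-c\|_{p,\rho},\qquad \cost_p(AS)=\sum_jb_j\rad_A(\rho_j)^p,
\]
where $c$ ranges over the target space of $A$. We omit $A$ when it is the identity $I$.
\end{definition}

Note that $\sum_jb_j\rho_j=\mu$. This is the cost used in \cite{ISZ21}. The solutions considered there are those that come from optimal couplings to a fixed $\nu$; we call these \emph{induced} solutions.

The optimal value of \eqref{eq:obj} is $\inf_S\cost_p(S)$. This also holds for $n=\infty$: one can glue the couplings to any $\nu$ into a joint law on tuples of input atoms, and give each tuple its own cluster.

\textbf{Dimension reduction.}
A \emph{JL projection} is a random linear map $\pi:\R^d\to\R^m$ such that
\begin{equation}\label{eq:jl}
\mathbb P\big(\big|\|\pi u\|-1\big|>t\big)\le2e^{-c_0mt^2}\qquad\text{for all unit vectors $u$ and all $t>0$,}
\end{equation}
where $c_0>0$ is a constant. Examples are matrices with independent $\mathcal N(0,1/m)$ entries, which we call Gaussian projections, and their sub-Gaussian analogues \cite{Ver18}. The letter $C$ denotes constants that depend at most on $c_0$. They may change from line to line and are not optimized. We write
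\[
Z(v)=\|\pi v\|-\|v\|.
\]

\section{Reduction to Regular Clusters}\label{sec:regular}

The parameters $n$ and $T$ enter the proof through one lemma. It lets us compare all clusters of all solutions with a single set of $N$ points and a single distribution, both fixed before $\pi$ is drawn.

Let $Q\subset\R^d$ be a finite set, whose points we call \emph{anchors}, and let $\sigma$ be a distribution on $X$. For $x\in X$, let $a(x)$ be a nearest anchor and let $r(x)=x-a(x)$ be the \emph{residual}. Put $\Psi=\|r\|_{p,\mu}$.

\begin{definition}\label{def:regular}
Let $R>0$ and $s(x)=\min\{1,\|r(x)\|/R\}$. A distribution $\rho$ on $X$ is \emph{$R$-regular} if
\begin{enumerate}
\item[(i)] $\|x-a_0\|_{p,\rho}\le R$ for some $a_0\in Q$, and
\item[(ii)] $\rho(x)s(x)^p\le N\sigma(x)$ for all $x\in X$.
\end{enumerate}
\end{definition}

Condition (ii) says that $\rho$ can concentrate on a set of small $\sigma$-measure only if the residuals there are small compared with $R$.

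\begin{lemma}\label{lem:anchors}
Every instance admits $Q$ and $\sigma$, with $|Q|\le N$, such that the following holds for every solution $S$. We have $\Psi\le2\cost_p(S)^{1/p}$, and there are numbers $R_j\ge0$ with
\[
\Big(\sum_jb_jR_j^p\Big)^{1/p}\le6\cost_p(S)^{1/p}
\]
such that $\rho_j$ is $R$-regular for all $R>R_j$.
\end{lemma}

If $N=n$, the anchors are optimal cluster centers for $\mu$. If $N=T$, they are the support of one input distribution, and (ii) holds because every cluster takes exactly a $\lambda_i$ fraction of its mass from the at most $T$ atoms of $\mu_i$. The proof is in Appendix \ref{app:regular}. From now on $Q$ and $\sigma$ are as in the lemma.

\section{Optimal Dimensionality Reduction}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\mu_1,\dots,\mu_k$ be distributions on $\R^d$ with at most $T$ atoms each and arbitrary weights $\lambda_i$. Let $n\in\mathbb N\cup\{\infty\}$, $N=\min\{n,T\}$, $p\ge1$ and $\eps,\delta\in(0,1)$. If $\pi:\R^d\to\R^m$ is a JL projection with
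\[
m\ge\frac{C}{\eps^2}\Big(p+\log\frac N\delta\Big),
\]
then with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
(1-\eps)\cost_p(S)^{1/p}\le\cost_p(\pi S)^{1/p}\le(1+\eps)\cost_p(S)^{1/p}\quad\text{for all solutions }S.
\end{equation}
\end{theorem}

Replacing $\eps$ by $\eps/(2p)$ gives the upper bound in Theorem \ref{thm:simple}. As in \cite{ISZ21}, the projection can be combined with any algorithm.

\begin{corollary}
Suppose that \eqref{eq:main} holds. Given a $\gamma$-approximate barycenter of the projected distributions, keep its optimal couplings and place each atom at an optimal center of its cluster in $\R^d$. The result is a $\gamma(\frac{1+\eps}{1-\eps})^p$-approximate barycenter of $\mu_1,\dots,\mu_k$.
\end{corollary}

\begin{proof}
The couplings define a solution $S$; if $\pi$ identifies input points, divide the mass among them proportionally. The new barycenter has objective at most $\cost_p(S)$. For every solution $S'$ we have $(1-\eps)^p\cost_p(S)\le\cost_p(\pi S)\le\gamma\cost_p(\pi S')\le\gamma(1+\eps)^p\cost_p(S')$.
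\end{proof}

We outline the proof of Theorem \ref{thm:main} here and give it in full in Appendix \ref{app:main}. The proof uses the linearity of $\pi$ and never counts distorted pairs. We construct a convex set $U$ of Gaussian width $O(\sqrt{p+\log(N/\delta)})$. It contains the directions between anchors and, up to scaling, the weighted averages of residuals that arise from regular clusters. Chaining then gives
\[
|Z(r(x)+v)|\le\eps\|v\|_U+\xi(x)\qquad\text{for all $x$ and $v$,}
\]
with $\|\xi\|_{p,\mu}\le\eps\Psi$. The term $\xi(x)$ does not depend on $v$, so its total contribution is the same small quantity for every solution.

It remains to show that the cost of a regular cluster is determined by vectors of gauge $O(R)$. For $p\ge2$, H\"older's inequality reduces this to a single weighted average. For $p<2$, the optimal center $c$ is a mean with weights $\|x-c\|^{p-2}$. These weights can concentrate on a tiny set that depends on $\pi$, and truncating them at one scale would bring back the $\log(1/\eps)$ term. We therefore truncate at all dyadic scales, which gives a sequence of means $z_0,z_1,\dots$. The points that move $z_{l-1}$ to $z_l$ lie within $O(2^{-l}R)$ of $z_{l-1}$. Each of them thus splits, in a way that can be fixed in advance, into a vector that is already controlled and a short remainder. Adding the averages of these remainders to $U$ increases its width by a convergent series.

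\subsection{Dimensionality Reduction Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There are absolute constants $c,\eps_0>0$ with the following property. Let $p\ge1$, $N\ge2$, $\eps\in(0,\eps_0)$ and $\delta\in(0,1/2]$. Suppose that the Gaussian projection to $\R^m$ satisfies \eqref{eq:main} with probability at least $1-\delta$ on every instance with $n=T=N$, for all $k$ and $d$. Then
\[
m\ge\frac c{\eps^2}\Big(p+\log\frac N\delta\Big).
\]
This holds even if only uniform weights and induced solutions are considered.
\end{theorem}

Preserving $\cost_p$ up to $1\pm\eps$, with $\eps\le1/2$, preserves its $p$-th root up to $1\pm2\eps/p$. The lower bound in Theorem \ref{thm:simple} follows.

The logarithmic term comes from the instance of well-separated pairs used in \cite{MMR19,ISZ21}. The term $p$ needs a new instance, with $n=T=2$. In it, reversing the assignment of any one of about $2^p$ input distributions makes that distribution dominate the cost. The projection must then preserve about $2^p$ inner products. The proof is in Appendix \ref{app:lb}. It concerns Gaussian projections and the guarantee for all solutions; we make no optimality claim for data-dependent maps or for the optimal value alone.

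\begin{thebibliography}{CEMMP15}
\small
\bibitem[AB21]{AB21} J.~Altschuler and E.~Boix-Adser\`a. Wasserstein barycenters can be computed in polynomial time in fixed dimension. \emph{JMLR}, 22(44), 2021.
\bibitem[AB22]{AB22} J.~Altschuler and E.~Boix-Adser\`a. Wasserstein barycenters are NP-hard to compute. \emph{SIAM J. Math. Data Sci.}, 4, 2022.
\bibitem[ABM16]{ABM16} E.~Anderes, S.~Borgwardt, and J.~Miller. Discrete Wasserstein barycenters: optimal transport for discrete data. \emph{Math. Methods Oper. Res.}, 84, 2016.
\bibitem[AC11]{AC11} M.~Agueh and G.~Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.}, 43, 2011.
\bibitem[BBCGS19]{BBCGS19} L.~Becchetti, M.~Bury, V.~Cohen-Addad, F.~Grandoni, and C.~Schwiegelshohn. Oblivious dimension reduction for $k$-means: beyond subspaces and the Johnson--Lindenstrauss lemma. \emph{STOC}, 2019.
\bibitem[Bor22]{Bor22} S.~Borgwardt. An LP-based, strongly-polynomial 2-approximation algorithm for sparse Wasserstein barycenters. \emph{Operational Research}, 22, 2022.
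\bibitem[CEMMP15]{CEMMP15} M.~Cohen, S.~Elder, C.~Musco, C.~Musco, and M.~Persu. Dimensionality reduction for $k$-means clustering and low rank approximation. \emph{STOC}, 2015.
\bibitem[CW22]{CW22} M.~Charikar and E.~Waingarten. The Johnson--Lindenstrauss lemma for clustering and subspace approximation: from coresets to dimension reduction. arXiv:2205.00371.
\bibitem[DK26]{DK26} A.~Dallal and R.~Krauthgamer. Dimension reduction and coresets for min-sum $k$-clustering. arXiv:2610.38920.
\bibitem[FL11]{FL11} D.~Feldman and M.~Langberg. A unified framework for approximating and clustering data. \emph{STOC}, 2011.
\bibitem[ISZ21]{ISZ21} Z.~Izzo, S.~Silwal, and S.~Zhou. Dimensionality reduction for Wasserstein barycenter. \emph{NeurIPS}, 2021. arXiv:2110.08991.
\bibitem[JL84]{JL84} W.~Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26, 1984.
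\bibitem[Lin23]{Lin23} J.~von Lindheim. Simple approximative algorithms for free-support Wasserstein barycenters. \emph{Comput. Optim. Appl.}, 2023. arXiv:2203.05267.
\bibitem[LMPV17]{LMPV17} C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. \emph{Geometric Aspects of Functional Analysis}, 2017.
\bibitem[LS10]{LS10} M.~Langberg and L.~Schulman. Universal $\eps$-approximators for integrals. \emph{SODA}, 2010.
\bibitem[MMR19]{MMR19} K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn. Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. \emph{STOC}, 2019.
\bibitem[NN19]{NN19} S.~Narayanan and J.~Nelson. Optimal terminal dimensionality reduction in Euclidean space. \emph{STOC}, 2019.
\bibitem[Sch06]{Sch06} G.~Schechtman. Two observations regarding embedding subsets of Euclidean spaces in normed spaces. \emph{Adv. Math.}, 200, 2006.
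\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, first edition, 2018.
\bibitem[Wei37]{Wei37} E.~Weiszfeld. Sur le point pour lequel la somme des distances de $n$ points donn\'es est minimum. \emph{T\^ohoku Math. J.}, 43, 1937.
\bibitem[WX25]{WX25} J.~Wang and W.~Xie. Closing the gap: efficient algorithms for discrete Wasserstein barycenters. arXiv:2511.04607.
\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:regular}}\label{app:regular}

\begin{proof}[Proof of Lemma \ref{lem:anchors}]
We first choose $Q$ and $\sigma$. For each solution we also find numbers $\beta_j\ge0$, with $\sum_jb_j\beta_j^p\le\Psi^p$, such that $\rho_j$ satisfies (ii) for all $R>\beta_j$.

\textbf{Case 1: $n\le T$.}
Let $Q$ minimize $\int\dist(x,Q)^p\,d\mu$ among sets of at most $n$ points. The centers of any solution form such a set, so $\Psi^p\le\cost_p(S)$. Put $\beta_j^p=\Psi^p/(nb_j)$. If $\Psi=0$, then (ii) holds for any $\sigma$. Otherwise let $\sigma(x)=\mu(x)\|r(x)\|^p/\Psi^p$. Since $b_j\rho_j\le\mu$, for $R>\beta_j$ we have
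\[
\rho_j(x)s(x)^p\le\frac{\mu(x)\|r(x)\|^p}{b_j\beta_j^p}=n\sigma(x).
\]

\textbf{Case 2: $T<n$.}
Let $Q$ be the set among $\supp\mu_1,\dots,\supp\mu_k$ that minimizes $\int\dist(x,Q)^p\,d\mu$. Since $\rho_{ij}$ is supported in $\supp\mu_i$, we have $\sum_i\lambda_i\dist(x,\supp\mu_i)^p\le\int\|x-x'\|^p\,d\rho_j(x')$ for all $x$ and $j$. Hence
\[
\Psi^p\le\sum_jb_j\iint\|x-x'\|^p\,d\rho_j(x)\,d\rho_j(x')\le2^p\cost_p(S).
\]
Let $\sigma=\sum_i\lambda_i\sigma_i$, where $\sigma_i$ is uniform on $\supp\mu_i$. Then $\rho_{ij}\le T\sigma_i$, so $\rho_j\le T\sigma$ and we can take $\beta_j=0$.

In both cases put $R_j=2\rad(\rho_j)+\|r\|_{p,\rho_j}+\beta_j$. Minkowski's inequality gives
\[
\Big(\sum_jb_jR_j^p\Big)^{1/p}\le2\cost_p(S)^{1/p}+2\Psi\le6\cost_p(S)^{1/p}.
\]
To check (i), let $c_j$ be an optimal center of $\rho_j$. By averaging, some $x_0\in X$ satisfies $\|x_0-c_j\|+\|r(x_0)\|\le\rad(\rho_j)+\|r\|_{p,\rho_j}$. With $a_0=a(x_0)$ we get $\|x-a_0\|_{p,\rho_j}\le\rad(\rho_j)+\|c_j-a_0\|\le R_j$.
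\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:main}

We construct the set $U$ (Lemma \ref{lem:U}), show that $\pi$ has small additive error on it (Lemma \ref{lem:good}), and deduce that every regular cluster keeps its cost (Theorem \ref{thm:cluster}). Theorem \ref{thm:main} follows by summing over clusters. Throughout,
\[
q=16p+\ln(N/\delta),
\]
so that $N^{1/q}\le e$ and $3e^{-q}\le\delta$.

\subsection{A convex set of small width}

For a function $v:X\to\R^d$, let $\hat v(x)=v(x)/\|v(x)\|$, with $\hat v(x)=0$ if $v(x)=0$. Define the $L_q$ centroid body
\[
\K(v)=\Big\{\int\phi\,\hat v\,d\sigma\ :\ \phi:X\to\R,\ \|\phi\|_{q',\sigma}\le1\Big\}.
\]
It is a symmetric compact convex subset of the unit ball. By duality,
\begin{equation}\label{eq:support}
\max_{z\in\K(v)}\langle g,z\rangle=\|\langle g,\hat v\rangle\|_{q,\sigma}\qquad\text{for all }g\in\R^d.
\end{equation}

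We define sets $U_0\subset U_1\subset\cdots$ recursively. Let $U_0$ be the convex hull of $\K(r)$ and the vectors $(a-a')/\|a-a'\|$ for distinct $a,a'\in Q$. Given $U_{l-1}$, fix for each $a\in Q$ and $x\in X$ a decomposition
\begin{equation}\label{eq:split}
x-a=P_{l,a}(x)+v_{l,a}(x)\quad\text{that minimizes}\quad\|P_{l,a}(x)\|_{U_{l-1}}+2^{l/2}\|v_{l,a}(x)\|.
\end{equation}
This is the $K$-functional of interpolation theory. The minimum is attained because, as a function of the first summand, the objective is lower semicontinuous, coercive and finite at $0$. Put
\[
U_l=\conv\Big(U_{l-1}\cup\bigcup_{a\in Q}2^{-l/16}\K(v_{l,a})\Big),\qquad U=\overline{\bigcup_{l\ge0}U_l}.
\]
These sets are symmetric, compact and convex, and they depend neither on $\pi$ nor on a solution. They lie in the unit ball, so $\|z\|\le\|z\|_U\le\|z\|_{U_l}\le\|z\|_{U_{l-1}}$. Equality holds throughout when $z$ is a difference of two anchors.

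\begin{lemma}\label{lem:U}
The following hold.
\begin{enumerate}
\item[(a)] $\omega(U)\le C\sqrt q$.
\item[(b)] $\|v_{l,a}(x)\|\le6\|r(x)\|$ for all $l\ge1$, $a\in Q$ and $x\in X$.
\item[(c)] Let $\rho$ be $R$-regular, with $s$ as in Definition \ref{def:regular}. If $v:X\to\R^d$ and $h,f:X\to[0,\infty)$ satisfy $h\|v\|\le f\sqrt s$ pointwise, then $\int hv\,d\rho\in3\|f\|_{q',\rho}\,\K(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:support},
\[
\sup_{z\in U}\langle g,z\rangle\le\max_{a\ne a'}\frac{|\langle g,a-a'\rangle|}{\|a-a'\|}+\|\langle g,\hat r\rangle\|_{q,\sigma}+\sum_{l\ge1}2^{-l/16}\max_{a}\|\langle g,\hat v_{l,a}\rangle\|_{q,\sigma},
\]
where an empty maximum is $0$. For Gaussian $g$, each of the individual random variables on the right has $q$-th moment at most $\E|g_1|^q\le q^{q/2}$. A maximum of at most $N^2$ such variables has mean at most $N^{2/q}\sqrt q\le e^2\sqrt q$. Summing the geometric series proves (a).

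(b) Write $P=P_{l,a}(x)$, $v=v_{l,a}(x)$, $r=r(x)$, $\alpha=a(x)-a$ and $t=2^{l/2}\ge\sqrt2$. Comparing \eqref{eq:split} with the decomposition $x-a=\alpha+r$ gives $\|P\|+t\|v\|\le\|\alpha\|+t\|r\|$. Also $\|P\|\ge\|\alpha\|-\|r\|-\|v\|$. Hence $\|v\|\le\frac{t+1}{t-1}\|r\|\le6\|r\|$.

(c) We have $s^{q/2}\le s^p$. For every $g$, H\"older's inequality and (ii) therefore give
\[
\Big\langle g,\int hv\,d\rho\Big\rangle\le\|f\|_{q',\rho}\Big(\int s^{q/2}|\langle g,\hat v\rangle|^q\,d\rho\Big)^{1/q}\le N^{1/q}\|f\|_{q',\rho}\|\langle g,\hat v\rangle\|_{q,\sigma}.
\]
The claim follows from \eqref{eq:support} and the separation theorem.
\end{proof}

\subsection{Additive distortion}

We use Talagrand's generic chaining bound together with his majorizing measure theorem.

\begin{theorem}[{\cite[Theorems 8.5.5 and 8.6.1]{Ver18}}]\label{thm:chain}
Let $V\subset\R^d$ be bounded, and let $\mathsf d$ be a metric on $V$ with $\mathsf d(v,v')\le\|v-v'\|$. Let $(Y_v)_{v\in V}$ be a process with continuous paths and $\|Y_v-Y_{v'}\|_{\psi_2}\le L\,\mathsf d(v,v')$. For every $t\ge0$, with probability at least $1-2e^{-t^2}$,
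\[
\sup_{v,v'\in V}|Y_v-Y_{v'}|\le CL\big(\omega(V)+t\diam(V,\mathsf d)\big).
\]
\end{theorem}

The next lemma is known for Gaussian and sub-Gaussian matrices \cite{Sch06,LMPV17}. We include a proof that uses only \eqref{eq:jl}.

\begin{lemma}\label{lem:incr}
For all $v,v'\in\R^d$, we have $\|Z(v)-Z(v')\|_{\psi_2}\le C\|v-v'\|/\sqrt m$.
\end{lemma}

\begin{proof}
Let $H$ be the span of $v$ and $v'$. There is a positive semidefinite operator $M$ on $H$ with $\|\pi u\|=\|Mu\|$ for all $u\in H$. Let $\beta=\|M-I\|_{\mathrm{op}}$, which is the maximum of $|Z|$ on the unit sphere of $H$.

We claim that $Z$ is $5\beta$-Lipschitz on $H$. If $\beta>1/2$, its Lipschitz constant is at most $2+\beta\le5\beta$. If $\beta\le1/2$, its gradient at any positive multiple of a unit vector $u$ is
\[
M\Big(\frac{Mu}{\|Mu\|}-u\Big)+(M-I)u,
\]
which has norm at most $(1+\beta)2\beta+\beta\le4\beta$. This proves the claim.

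It follows that $\beta\le2\max_u|Z(u)|$, where $u$ ranges over a fixed $\frac1{10}$-net of the unit sphere of $H$. Since $\dim H\le2$, the net has constant size, and \eqref{eq:jl} gives $\|\beta\|_{\psi_2}\le C/\sqrt m$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $m\ge Cq/\eps^2$ with $C$ large enough. With probability at least $1-\delta$, there is a function $\xi:X\to[0,\infty)$ with $\|\xi\|_{p,\mu}\le\eps\Psi$ such that, for all $v\in\R^d$ and $x\in X$,
\begin{equation}\label{eq:good}
|Z(v)|\le\eps\|v\|_U\qquad\text{and}\qquad|Z(r(x)+v)|\le\eps\|v\|_U+\xi(x).
\end{equation}
\end{lemma}

\begin{proof}
Only vectors $v$ of finite gauge need to be considered. Apply Theorem \ref{thm:chain} to $Z$ on $U$, with the Euclidean metric and $t=\sqrt q$. By Lemmas \ref{lem:U}(a) and \ref{lem:incr} and by homogeneity, with probability at least $1-2e^{-q}$,
\begin{equation}\label{eq:half}
|Z(v)|\le\tfrac\eps2\|v\|_U\qquad\text{for all }v.
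\end{equation}

Now fix a unit vector $u$ and define
\[
Y_v=Z(u+v)-Z(v),\qquad\zeta(u)=\sup_v\big(|Y_v|-\tfrac\eps2\|v\|_U\big)\ge0.
\]
The four terms of $Y_v-Y_{v'}$ can be paired in two ways, so Lemma \ref{lem:incr} gives
\[
\|Y_v-Y_{v'}\|_{\psi_2}\le\frac{C}{\sqrt m}\min\{\|v-v'\|,1\}.
\]
The metric $\min\{\|v-v'\|,1\}$ has diameter at most $1$. Fix $t\ge0$. For each integer $i\ge0$, apply Theorem \ref{thm:chain} with this metric, the set $2^iU$ and the parameter $t+2^i$. Bound $Y_0=Z(u)$ by \eqref{eq:jl}. Outside an event of probability at most $2e^{-t^2}(1+\sum_ie^{-4^i})\le4e^{-t^2}$, we obtain
\[
|Y_v|\le C(2^i\sqrt q+t)/\sqrt m\qquad\text{for all $i\ge0$ and $v\in2^iU$.}
\]
For a given $v$, choose $i$ with $\|v\|_U\le2^i\le1+2\|v\|_U$. By the assumption on $m$, the part of the bound proportional to $\|v\|_U$ is at most $\frac\eps2\|v\|_U$. Hence $\zeta(u)\le C(\sqrt q+t)/\sqrt m$ with probability at least $1-4e^{-t^2}$. Integrating this tail gives
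\[
(\E\,\zeta(u)^q)^{1/q}\le C\sqrt{q/m}\le\eps/e.
\]

Put $\xi(x)=\|r(x)\|\,\zeta(\hat r(x))$, with $\xi(x)=0$ if $r(x)=0$. Then \eqref{eq:half} and homogeneity give \eqref{eq:good}. If $\Psi=0$, then $\xi=0$ and we are done. Otherwise, Jensen's inequality for the weights $\mu(x)\|r(x)\|^p/\Psi^p$ and the exponent $q/p$ gives $\E(\|\xi\|_{p,\mu}/\Psi)^q\le(\eps/e)^q$. By Markov's inequality, $\|\xi\|_{p,\mu}>\eps\Psi$ has probability at most $e^{-q}$. The total failure probability is at most $3e^{-q}\le\delta$.
\end{proof}

\subsection{The cost of one cluster}

The rest of the argument is deterministic. Let $\kappa=1$ if $p<2$ and $\kappa=2$ if $p\ge2$.

\begin{theorem}\label{thm:cluster}
Let $\eps\le1/10$, and suppose that $\pi$ and $\xi$ satisfy \eqref{eq:good}. If $\rho$ is $R$-regular and $\|\xi\|_{p,\rho}\le\eps R$, then
\[
|\rad_\pi(\rho)^\kappa-\rad(\rho)^\kappa|\le C\eps R^\kappa.
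\]
\end{theorem}

In the proof, all integrals and function norms are taken with respect to $\rho$, which we drop from the notation. Let $a_0$ be the anchor from (i). Put $y(x)=x-a_0$ and $\alpha(x)=a(x)-a_0$, so that $y=\alpha+r$ and $\|y\|_p\le R$. Since $a(x)$ is a nearest anchor, pointwise we have
\[
\|r\|\le\|y\|,\qquad\|\alpha\|_{U_0}=\|\alpha\|\le2\|y\|.
\]
Let $\Delta(x)=2\eps\|y(x)\|+\xi(x)$, so that $\|\Delta\|_p\le3\eps R$. Applying \eqref{eq:good} with $v=\alpha(x)-z$ gives
\begin{equation}\label{eq:point}
|Z(y(x)-z)|\le\Delta(x)+\eps\|z\|_U\qquad\text{for all $x\in X$ and $z\in\R^d$.}
\end{equation}
Let $(A,B)$ be either $(I,\pi)$ or $(\pi,I)$. By \eqref{eq:point} with $z=0$, both $\|Ay\|_p$ and $\|By\|_p$ are at most $1.3R$. Note that $\rad_A=\min_c\|Ay-c\|_p$, and likewise for $B$. Since both orders are allowed, it suffices to prove a one-sided inequality between $\rad_A$ and $\rad_B$.

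\begin{proof}[Proof of Theorem \ref{thm:cluster} for $p\ge2$]
We show that $\rad_B^2\ge\rad_A^2-C\eps R^2$. We may assume $\rad_A>0$. Let $c_A$ and $c_B$ be optimal centers for $Ay$ and $By$. Then $\|c_B\|\le2\|By\|_p\le3R$. Define
\[
w=\big(\|Ay-c_A\|/\rad_A\big)^{p-2},\qquad\bar w=\int w,\qquad v=\int wy,
\]
with $w\equiv1$ if $p=2$. Then $\|w\|_{(p/2)'}=1$, so $\int w\phi\le\|\phi\|_{p/2}$ for every $\phi\ge0$. The first-order condition for $c_A$ reads $Av=\bar wc_A$. Therefore
\begin{equation}\label{eq:radA}
\rad_A^2=\int w\|Ay-c_A\|^2=\int w\|Ay\|^2-\bar w\|c_A\|^2.
\end{equation}

We next bound the gauge of $v=\int w\alpha+\int wr$. The first term has gauge at most $\int w\|\alpha\|\le2R$. For the second, let $f=w\max\{R,\|r\|\}$. Then $w\|r\|=fs\le f\sqrt s$, and
\[
\|f\|_{q'}\le\|f\|_{p'}\le\|w\|_{(p/2)'}\,\big\|\max\{R,\|r\|\}\big\|_p\le2R.
\]
By Lemma \ref{lem:U}(c), $\int wr\in6R\,\K(r)$. Thus $\|v\|_U\le8R$, and \eqref{eq:good} gives $\|Bv\|\le\bar w\|c_A\|+8\eps R$. It follows that
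\begin{align*}
\rad_B^2\ge\int w\|By-c_B\|^2
&\ge\int w\|By\|^2-2\big(\bar w\|c_A\|+8\eps R\big)\|c_B\|+\bar w\|c_B\|^2\\
&\ge\int w\|By\|^2-\bar w\|c_A\|^2-48\eps R^2.
\end{align*}
Finally, \eqref{eq:point} with $z=0$ gives
\[
\int w\,\big|\|By\|^2-\|Ay\|^2\big|\le\|\Delta\|_p\big(\|Ay\|_p+\|By\|_p\big)\le8\eps R^2.
\]
Comparing with \eqref{eq:radA} yields $\rad_B^2\ge\rad_A^2-56\eps R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster} for $1\le p<2$]
We show that $\rad_B\le\rad_A+C\eps R$.

\medskip\noindent\textbf{Step 1: a sequence of means.}
Choose $c$ to minimize $\|D\|_p$, where
\[
D(x)=\big(\|Ay(x)-c\|^2+(\Delta(x)+\eps R)^2\big)^{1/2}.
\]
Then $D\ge\Delta+\eps R>0$ pointwise, and
\begin{equation}\label{eq:D}
\|D\|_p\le\rad_A+4\eps R\le2R,\qquad\|c\|\le\|Ay\|_p+\|D\|_p\le4R.
\end{equation}
The objective is smooth, and its first-order condition is $\int D^{p-2}(Ay-c)=0$. For $l\ge0$ define
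\[
\tau_l=4R\,2^{-l},\qquad w_l=\max\{D,\tau_l\}^{p-2},\qquad\bar w_l=\int w_l,\qquad z_l=\frac1{\bar w_l}\int w_l\,y\in\R^d.
\]
The weights $w_l$ are nondecreasing in $l$. By Markov's inequality, $\rho(D\le\tau_0)\ge1/2$. Hence $\bar w_l\ge\tau_0^{p-2}/2$ and
\begin{equation}\label{eq:density}
w_l/\bar w_l\le2\cdot2^{l(2-p)}\le2^{l+1}.
\end{equation}
By the first-order condition, $\bar w_l(Az_l-c)=\int(w_l-D^{p-2})(Ay-c)$. The integrand vanishes unless $D<\tau_l$, and in that case its norm is at most $D^{p-1}\le\tau_l^{p-1}=\tau_lw_l$. Therefore
\begin{equation}\label{eq:close}
\|Az_l-c\|\le\tau_l.
\end{equation}
Put $M_l=\|z_l\|_{U_l}$. The next two steps show that $M_l\le CR$ for all $l$.

\medskip\noindent\textbf{Step 2: the first mean.}
Let $h=w_0/\bar w_0$ and $\bar D=\max\{D/\tau_0,1\}$. Then $h\le2\bar D^{p-2}\le2$ and $\|\bar D\|_p\le3/2$. By \eqref{eq:point} and \eqref{eq:D},
\[
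\|r\|\le\|y\|\le\|Ay\|+\Delta\le2D+4R\le12R\bar D.
\]
So $f=h\max\{R,\|r\|\}$ satisfies $f\le24R\bar D^{p-1}$, and $\|f\|_{q'}\le\|f\|_{p'}\le36R$. Since $h\|r\|\le f\sqrt s$, Lemma \ref{lem:U}(c) gives $\int hr\in108R\,\K(r)$. Also $\int h\|\alpha\|\le4R$. As $z_0=\int h\alpha+\int hr$, we get $M_0\le112R$.

\medskip\noindent\textbf{Step 3: from $z_{l-1}$ to $z_l$.}
Let $l\ge1$ and $L=R+M_{l-1}$. Now put $h=(w_l-w_{l-1})/\bar w_l\ge0$ and $\theta=\int h\le1$. Then
\begin{equation}\label{eq:step}
z_l=(1-\theta)z_{l-1}+\int hy.
\end{equation}
Consider a point $x$ with $h(x)>0$. It satisfies $D(x)<\tau_{l-1}$, so each of $\|Ay(x)-c\|$, $\Delta(x)$ and $\eps R$ is at most $\tau_{l-1}$. By \eqref{eq:point} and \eqref{eq:close}, for either choice of $A$,
\[
\|y(x)-z_{l-1}\|\le\|A(y(x)-z_{l-1})\|+\Delta(x)+\eps M_{l-1}\le\tau_{l-1}\Big(3+\frac{M_{l-1}}R\Big)\le24\cdot2^{-l}L.
\]
Let $P=P_{l,a_0}$ and $v=v_{l,a_0}$, so that $y=P+v$. Comparing \eqref{eq:split} with the decomposition $y(x)=z_{l-1}+(y(x)-z_{l-1})$ gives
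\begin{equation}\label{eq:Pv}
\|P(x)\|_{U_{l-1}}+2^{l/2}\|v(x)\|\le M_{l-1}+24\cdot2^{-l/2}L\le25L.
\end{equation}
Together with Lemma \ref{lem:U}(b) and $L\ge R$, this implies
\[
\|v(x)\|\le25L\min\{2^{-l/2},s(x)\}\le25L\,2^{-l/4}\sqrt{s(x)}.
\]
By \eqref{eq:density}, $\int h\le1$ and $q\ge16$, we have $\|h\|_{q'}\le(2^{l+1})^{1/q}\le2\cdot2^{l/16}$. Lemma \ref{lem:U}(c) with $f=25L\,2^{-l/4}h$ now gives
\[
\int hv\in150L\,2^{-3l/16}\,\K(v)\subset150L\,2^{-l/8}\,U_l.
\]
Substitute $y=P+v$ in \eqref{eq:step} and bound the gauge of $P$ by \eqref{eq:Pv}. The result is
\[
M_l\le(1-\theta)M_{l-1}+\theta\big(M_{l-1}+24\cdot2^{-l/2}L\big)+150\cdot2^{-l/8}L.
\]
Thus $R+M_l\le(1+174\cdot2^{-l/8})(R+M_{l-1})$. The product of these factors over all $l$ converges, so $M_l\le CR$.

\medskip\noindent\textbf{Step 4: conclusion.}
Choose $l$ with $\tau_l\le\eps R$ and use $Bz_l$ as a center. By \eqref{eq:point}, \eqref{eq:close} and \eqref{eq:D},
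\[
\rad_B\le\|B(y-z_l)\|_p\le\|Ay-c\|_p+\tau_l+\|\Delta\|_p+\eps M_l\le\rad_A+C\eps R.\qedhere
\]
\end{proof}

\subsection{Summing over clusters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\eps\le1/10$. Condition on the event of Lemma \ref{lem:good}, and let $S$ be any solution. Take $R_j$ from Lemma \ref{lem:anchors} and put $\tilde R_j=R_j+\eps^{-1}\|\xi\|_{p,\rho_j}$. Theorem \ref{thm:cluster} applies to $\rho_j$ for every $R>\tilde R_j$. Letting $R$ decrease to $\tilde R_j$ gives
\[
|\rad_\pi(\rho_j)^\kappa-\rad(\rho_j)^\kappa|\le C\eps\tilde R_j^\kappa.
\]
Since $\sum_jb_j\rho_j=\mu$ and $\|\xi\|_{p,\mu}\le\eps\Psi$,
\[
\Big(\sum_jb_j\tilde R_j^p\Big)^{1/p}\le6\cost_p(S)^{1/p}+\Psi\le8\cost_p(S)^{1/p}.
\]
Minkowski's inequality with weights $b_j$ and exponent $p/\kappa\ge1$ yields
\[
\big|\cost_p(\pi S)^{\kappa/p}-\cost_p(S)^{\kappa/p}\big|\le C\eps\Big(\sum_jb_j\tilde R_j^p\Big)^{\kappa/p}\le64C\eps\cost_p(S)^{\kappa/p}.
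\]
We have $|t-1|\le|t^\kappa-1|$ for all $t\ge0$, so \eqref{eq:main} follows after dividing $\eps$ by a constant.
\end{proof}

\section{Lower Bound Proofs for Section \ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $e_0,e_1,\dots$ be orthonormal, and let $c$ denote positive absolute constants. We prove separately that $m\eps^2\ge c\log(N/\delta)$ and $m\eps^2\ge cp$.

\medskip\noindent\textbf{The term $\log(N/\delta)$.}
Let $k=1$ and $t=\lfloor N/2\rfloor$. Let $\mu_1$ be uniform on the $2t$ points $3ie_0$ and $3ie_0+e_i$, for $1\le i\le t$. Moving the $i$-th pair to its midpoint gives a distribution $\nu$. The solution induced by $\nu$ merges this pair and leaves all other points as singletons. Under a linear map $A$ it costs $\frac1t(\|Ae_i\|/2)^p$. So \eqref{eq:main} forces $|\|\pi e_i\|-1|\le\eps$ for all $i$.

These $t$ events are independent. If each fails with probability $\eta$, then $(1-\eta)^t\ge1-\delta$. Hence $\eta\le1/2$ and $t\eta\le2\delta$.

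By Stirling's formula, the density of $\|\pi e_1\|$ at $z\in[\frac12,3]$ is within absolute constant factors of $\sqrt m\,e^{-m\phi(z)}$, where $\phi(z)=(z^2-1)/2-\ln z$. We have $\phi\ge0$, and $\phi(z)\le(z-1)^2$ for $z\ge1$. Integrating over $[1-\eps,1+\eps]$ gives $\frac12\le1-\eta\le C\eps\sqrt m$, so
\begin{equation}\label{eq:mlarge}
m\eps^2\ge c.
\end{equation}
Integrating over $[1+\eps,1+\eps+m^{-1/2}]$ gives $\eta\ge ce^{-2m\eps^2}$, so $2m\eps^2\ge\ln(N/\delta)-C$. Together with \eqref{eq:mlarge}, this proves $m\eps^2\ge c\log(N/\delta)$.

\medskip\noindent\textbf{The term $p$.}
By \eqref{eq:mlarge}, we may assume that $p$ exceeds a large absolute constant. Let $L=\lceil2^p\rceil$. With $\eps_0\le1/100$, we then have
\begin{equation}\label{eq:L}
4L(1+\eps)^p\le(1-\eps)^p10^{p/2}.
\end{equation}
Let $E=\{\pm e_1,\dots,\pm e_L\}$ and $k>2L$. For each $u\in E$, take one input distribution that is uniform on the two points $\pm(\frac32e_0+u)$. Let the other $k-2L$ inputs be uniform on $\pm\frac32e_0$. All weights are $1/k$.

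Let $S_0$ be the solution induced by the uniform distribution on $\pm e_0$. For $u\in E$, let $S_u$ be induced by the uniform distribution on $\pm(e_0-3u)$. All inputs are symmetric, so the optimal couplings send each point to the nearer atom. One cluster of $S_0$ therefore consists of $k-2L$ copies of $\frac32e_0$ and the points $\frac32e_0+u'$ for $u'\in E$. In $S_u$, the single point $\frac32e_0+u$ is replaced by its negative. In each solution, the other cluster is the mirror image of this one.

Fix a linear map $A$ and let $k\to\infty$. The optimal center of the first cluster tends to $\frac32Ae_0$, because $k-2L$ of its points lie there. Hence
\begin{align*}
k\cost_p(AS_0)&\to\Gamma_0(A):=\sum_{u'\in E}\|Au'\|^p,\\
k\cost_p(AS_u)&\to\Gamma_u(A):=\Gamma_0(A)-\|Au\|^p+\|A(3e_0+u)\|^p.
\end{align*}
For each $k$, \eqref{eq:main} holds with probability at least $1/2$. So with probability at least $1/2$ it holds for infinitely many $k$, and in that case
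\begin{equation}\label{eq:Gamma}
(1-\eps)^p\,\Gamma_u(I)\le\Gamma_u(\pi)\le(1+\eps)^p\,\Gamma_u(I)\qquad\text{for all }u\in E\cup\{0\}.
\end{equation}
Here $\Gamma_0(I)=2L$. For every $u\in E$, we have $\Gamma_u(I)=2L-1+10^{p/2}$, which lies between $10^{p/2}$ and $2\cdot10^{p/2}$.

Assume \eqref{eq:Gamma} and fix $1\le i\le L$. Put $F=\Gamma_0(\pi)-\|\pi e_i\|^p\ge0$ and $s_\pm=\|\pi(3e_0\pm e_i)\|^p$, so that $\Gamma_{\pm e_i}(\pi)=F+s_\pm$. By \eqref{eq:L} and \eqref{eq:Gamma},
\[
F\le2L(1+\eps)^p\le\tfrac12(F+s_\pm).
\]
Thus $s_\pm\ge F$ and $s_\pm>0$. By symmetry we may assume $s_+\ge s_-$. Then
\[
\Big(\frac{1+\eps}{1-\eps}\Big)^p\ge\frac{F+s_+}{F+s_-}\ge\frac{s_-+s_+}{2s_-}\ge\Big(\frac{s_+}{s_-}\Big)^{1/2},
\]
so $(s_+/s_-)^{2/p}\le1+C\eps$. Also $s_-^{2/p}\le C$ by \eqref{eq:Gamma}. Hence
\[
12\,|\langle\pi e_0,\pi e_i\rangle|=s_+^{2/p}-s_-^{2/p}\le C\eps.
\]
We have shown that $\max_{1\le i\le L}|\langle\pi e_0,\pi e_i\rangle|\le C\eps$ with probability at least $1/2$.

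On the other hand, given $\pi e_0$, these $L$ inner products are independent centered Gaussians of variance $\|\pi e_0\|^2/m$. If $\eps_0$ is small enough, then $m$ is large by \eqref{eq:mlarge}, and $\|\pi e_0\|\ge1/2$ with probability at least $0.9$. Since $L$ is large, the maximum of $L$ independent standard Gaussians exceeds $\sqrt{\ln L}$ with probability at least $0.9$. So with probability at least $0.8$,
\[
\max_{1\le i\le L}|\langle\pi e_0,\pi e_i\rangle|\ge\frac12\sqrt{\frac{p\ln2}{m}}.
\]
The two events intersect, and therefore $m\eps^2\ge cp$.
\end{proof}

\end{document}
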